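# A SHORT PROOF OF THE HIGHER-ORDER ASYMPTOTIC NORMALITY OF APPROXIMATIONS TO THE MODIFIED SIGNED LIKELIHOOD RATIO STATISTIC

Claude

*Autonomous unpublished manuscript*

He and Severini gave a theorem stating that two approximations to the modified signed likelihood ratio statistic are standard normal with error of order $n^{-1}$, whether or not an ancillary statistic is available. We give a short, self-contained proof that treats both approximations at once. It uses one Edgeworth term, one normal conditional expectation and Taylor's formula along the curve of constrained maximum likelihood estimates. Examples show that the printed statement needs two corrections: the error that is uniform on the real line is absolute rather than relative, and a localization condition must be added. The theorem is proved in this corrected form.

## 1. Introduction

Consider a random sample $Y_1,\dots,Y_n$ from a density $p(y;\theta)$, where $\theta=(\psi,\lambda)\in\Theta\subset\mathbb R^k$ and $\psi$ is the scalar of interest. Put $g(y;\theta)=\log p(y;\theta)$, $\ell(\theta)=\sum_i g(Y_i;\theta)$ and $j=-\ell_{\theta\theta}$. Write $\hat\theta$ and $\hat\theta_\psi$ for the unconstrained and constrained maximum likelihood estimators. The signed likelihood ratio statistic

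$$R=\operatorname{sgn}(\hat\psi-\psi)\,[2\{\ell(\hat\theta)-\ell(\hat\theta_\psi)\}]^{1/2}$$

is standard normal with error $O(n^{-1/2})$. The modification $R^*$ of Barndorff-Nielsen [2] is more accurate, but it involves derivatives taken with an ancillary statistic held fixed. Skovgaard [13] replaced these derivatives by covariances, and Severini [11] by empirical covariances.

A single formula covers both proposals. For a probability measure $\mu$, let

$$I(\theta)=\int g_\theta(y;\theta)\,g_\theta(y;\hat\theta)^T\mu(dy),\qquad D=\int\{g(y;\hat\theta)-g(y;\hat\theta_\psi)\}\,g_\theta(y;\hat\theta)^T\mu(dy),$$

and let $I_\lambda$ consist of the last $k-1$ rows of $I$. Define

$$U_\mu=\frac{1}{\det I(\hat\theta)}\det\begin{pmatrix}D\\ I_\lambda(\hat\theta_\psi)\end{pmatrix}\left\{\frac{\det j(\hat\theta)}{\det j_{\lambda\lambda}(\hat\theta_\psi)}\right\}^{1/2},\qquad R^*_\mu=R+\frac1R\log\left|\frac{U_\mu}{R}\right|.\tag{1.1}$$

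The fitted distribution $\mu(dy)=p(y;\hat\theta)\,dy$ gives Skovgaard's $\bar U$ and $\bar R^*$. The empirical distribution gives Severini's $\hat U$ and $\hat R^*$. Where (1.1) is undefined, the statistic may be given any value.

Theorem 3.1 of He and Severini [9] asserts that $\bar R^*$ and $\hat R^*$ are standard normal with error $O(n^{-1})$, with no assumption on the sufficient statistic. Their argument passes a two-term Edgeworth expansion through the transformation theorem of Skovgaard [12]. This calls for an expansion of $\bar R^*$ with remainder $O_p(n^{-3/2})$, four approximate cumulants, orthogonal parameters and a check of smoothness at $R=0$. The $n^{-1}$ term of the expansion is not written out, and $\hat R^*$ is handled by analogy.

The goal of this paper is a complete proof that needs none of these steps. Three observations make this possible.

1. The $n^{-1}$ term never has to be found. It is enough to bound it by $n^{-1}$ times a polynomial in normalized sums, and then one Edgeworth term suffices.
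2. The effect of the $n^{-1/2}$ term is a single normal conditional expectation, which replaces the cumulant calculations.
3. Along the curve of constrained estimates, every factor of $U_\mu/R$ can be expanded with an error proportional to $\hat\psi-\psi$. Division by $R$ is then harmless, and the calculation is the same for both choices of $\mu$.

Several ingredients are known. That $R$ is normal to this order after a shift goes back to Lawley [10]; see also [8]. DiCiccio, Kuffner and Young [7] identify the adjustment in $R^*$ with that shift by formal expansions, and our constant $c$ agrees with theirs. Tang and Reid [14] study the adjustment in linear exponential and location-scale families. Lemma 3.1 below is classical ([4], Section 19). Lemma 3.2 is an elementary result of the kind proved by Chibisov [5, 6]; see also [3] and, for sums that are only partly smooth, [1]. We prove both lemmas, so none of these results is assumed.

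We do not prove the statement of [9] literally as printed, because in that form it is false. First, it claims a *relative* error $O(n^{-1})$ uniformly on the real line. This fails for a normal sample (Example 4.2). The proof in [9] ends with the uniform *absolute* bound, and that is the bound proved here. Second, its hypotheses give no domination of the log-likelihood derivatives near the true parameter, and no rate for the consistency of $\hat\theta$. We add both as Assumption 2.3. Examples 4.3 and 4.4 show that the theorem fails if either is omitted.

## 2. Notation and regularity conditions

Let $\theta_\circ$ be the true parameter, at which $R$ is evaluated and probabilities are computed. Subscripts $r,s,v,w\in\{1,\dots,k\}$ on $g$ denote partial derivatives in $\theta$. Omitted arguments are $(Y_1;\theta_\circ)$.

ASSUMPTION 2.1. The set $\Theta$ is open, and:

1. $g(y;\cdot)$ is four times continuously differentiable wherever $p(y;\cdot)>0$;
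2. the derivatives of $p(y;\cdot)$ at $\theta_\circ$ of orders one to three integrate to zero;
3. the information matrix $E[g_\theta g_\theta^T]$ is positive definite.

ASSUMPTION 2.2. The variables $g_r$, $g_{rs}$, $g_{rsv}$ have moments of all orders. Let $\xi\in\mathbb R^d$ be a basis, with identity covariance matrix, for the linear span of their centered versions. If $\chi$ is the characteristic function of $\xi$, then $|\chi|^m$ is integrable for some positive integer $m$.

These are weaker forms of Assumptions 2.1 and 2.2 of [9], which require five derivatives and exponential moments. (In [9], part 3 is stated for the two diagonal blocks, and the parameters are taken to be orthogonal.) The next assumption is the added one.

ASSUMPTION 2.3.

(a) On some ball $N$ about $\theta_\circ$ the densities have a common support, and $g_r^2$, $g_{rs}^2$, $g_{rsv}^2$ and $|g_{rsvw}|$ are bounded by a function $M(y)$ with $\sup_{\theta\in N}E_\theta[M^2]<\infty$.

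(b) For every $\delta>0$, the estimators $\hat\theta$ and $\hat\theta_\psi$ exist and lie within $\delta$ of $\theta_\circ$ with probability $1-O(n^{-1})$.

Part (a) is the usual type of condition for bounding Taylor remainders. Part (b) holds automatically if $\ell$ is concave, or if the estimators are taken to be the local maximizers near $\theta_\circ$; see Section 5.

Choose a lower triangular matrix $L$ with positive diagonal such that $L^TL$ is the information matrix, and use $L(\theta-\theta_\circ)$ as the parameter. Its first coordinate is a positive multiple of $\psi-\psi_\circ$, so $R$ is unchanged, and the constant Jacobians cancel in (1.1). Thus, outside Section 4, we assume that $\theta_\circ=0$ and that the information matrix is the identity, $\mathrm{Id}$. We take $\xi_1=g_1$. Put

$$\nu_{rsv}=E[g_{rsv}],\qquad \nu_{rs,v}=E[g_{rs}g_v],\qquad \kappa=E[g_1^3].$$

Part 2 of Assumption 2.1 gives the Bartlett identities

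$$E[g_\theta]=0,\qquad E[g_{\theta\theta}]=-\mathrm{Id},\qquad \nu_{111}+3\nu_{11,1}+\kappa=0.\tag{2.1}$$

Let $\eta$ list the centered versions of the products $g_rg_v$ and $g_{rs}g_v$. With a superscript $(i)$ indicating the $i$th observation, define

$$\varepsilon=n^{-1/2},\qquad X=\varepsilon\sum_i\xi^{(i)},\qquad H=\varepsilon\sum_i\eta^{(i)},\qquad S=1+\|X\|+\|H\|.\tag{2.2}$$

Let $l=\ell/n$. The entries $Z_r$ of $\sqrt n\,l_\theta(0)$ and $Z_{rs}$ of $\sqrt n\{l_{\theta\theta}(0)+\mathrm{Id}\}$ are linear functions of $X$, and $Z_1=X_1$. Repeated indices $r,s,v$ are summed. We write $\phi_d$ for the standard normal density on $\mathbb R^d$, and $\phi$, $\Phi$ for the univariate density and distribution function.

## 3. Main result

THEOREM 3.1. *Under Assumptions 2.1–2.3,*

$$\sup_t|\Pr(\bar R^*\le t)-\Phi(t)|=O(n^{-1})\quad\text{and}\quad\sup_t|\Pr(\hat R^*\le t)-\Phi(t)|=O(n^{-1}).$$

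*In particular, for any fixed $t_0$, both distribution functions equal $\Phi(t)[1+O(n^{-1})]$ uniformly in $t\ge t_0$.*

The proof uses two lemmas on sums of independent vectors. Neither involves the likelihood.

LEMMA 3.1. *Let $\xi\in\mathbb R^d$ have mean zero, identity covariance matrix, moments of all orders, and a characteristic function $\chi$ with $|\chi|^m$ integrable. Let $h$ be the cubic polynomial for which $\phi_dh$ has Fourier transform $e^{-\|u\|^2/2}E[(iu^T\xi)^3]/6$. Then the density of $X$ differs from $\phi_d(1+\varepsilon h)$ by $O(\varepsilon^2)$ in $L^1$.*

PROOF. Let $\Delta(u)$ be the Fourier transform of the difference. Since $(1+\|x\|)^{-d}$ is square integrable, the Cauchy–Schwarz inequality and Plancherel's theorem reduce the claim to showing that the derivatives of $\Delta$ of orders $0,\dots,d$ are $O(\varepsilon^2)$ in $L^2$.

Choose $\delta$ so that the Hessian $(\log\chi)''$ is within $1/2$ of $-\mathrm{Id}$ on the ball of radius $\delta$. For $\|u\|\le\delta/\varepsilon$ and $0\le\tau\le\varepsilon$, put

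$$F(\tau,u)=\exp\int_0^1(1-s)\,u^T(\log\chi)''(s\tau u)\,u\,ds.$$

Then $F(\varepsilon,u)=\chi(\varepsilon u)^n$, and $\Delta(u)=F(\varepsilon,u)-F(0,u)-\varepsilon\,\partial_\tau F(0,u)$. Each partial derivative of $F$ is bounded by a polynomial in $\|u\|$ times $e^{-\|u\|^2/4}$. Taylor's formula in $\tau$ gives the required bound on this region.

For $\|u\|>\delta/\varepsilon$, the derivatives of $\chi(\varepsilon u)^n$ are $O(n^d|\chi(\varepsilon u)|^{n-d})$. Since $\chi^m$ is the characteristic function of a density, $\sup_{\|u\|\ge\delta}|\chi(u)|<1$. As $|\chi|^m$ is integrable, the $L^2$ norms over this region are exponentially small. So are those of the normal terms. $\square$

LEMMA 3.2. *Let $\xi$ be as in Lemma 3.1, with $\kappa=E[\xi_1^3]$, and let $\eta$ be any centered vector with moments of all orders. Form (2.2) from independent copies of $(\xi,\eta)$. Suppose that, for a polynomial $q$ and a constant $C$,*

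$$|T-X_1-\varepsilon q(X)|\le C\varepsilon^2S^3$$

*with probability $1-O(\varepsilon^2)$. Then, uniformly in $t$,*

$$\Pr(T\le t)=\Phi(t)-\varepsilon\phi(t)\Big\{\frac\kappa6(t^2-1)+E[q(G)\mid G_1=t]\Big\}+O(\varepsilon^2),\tag{3.1}$$

*where $G$ is standard normal in $\mathbb R^d$.*

PROOF. First suppose that $T=F(X)$, where $F(x)=x_1+\varepsilon q(x)+\varepsilon^2f(x)$ and $f$ is any polynomial. By monotonicity of distribution functions, it suffices to consider $|t|\le\log n$. By Lemma 3.1 we may integrate $\phi_d(1+\varepsilon h)$ over $\{F\le t\}$. Restricting any of the integrals below to the cube $[-2\log n,2\log n]^d$ changes it by $O(\varepsilon^2)$.

For large $n$ we have $|F-x_1|\le1$ and $\partial F/\partial x_1>0$ on the cube. Write $x=(x_1,z)$. For fixed $z$, the condition $F\le t$ becomes $x_1\le b$, where $F(b,z)=t$ and $|b-t|\le1$. Substituting the equation for $b$ into itself gives

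$$b=t-\varepsilon q(t,z)+O(\varepsilon^2\Pi).$$

Here and below, $\Pi$ denotes some fixed power of $2+|t|+\|z\|$. Between $t$ and $b$ we have $\phi\le e^{|t|}\phi(t)$, so

$$\int_t^b\phi(x_1)\{1+\varepsilon h(x_1,z)\}\,dx_1=-\varepsilon\phi(t)q(t,z)+O\big(\varepsilon^2\Pi e^{|t|}\phi(t)\big).$$

Integrating against $\phi_{d-1}(z)$ gives $-\varepsilon\phi(t)E[q(G)\mid G_1=t]+O(\varepsilon^2)$, uniformly in $t$. The half-space $x_1\le t$ contributes $\Phi(t)-\varepsilon\kappa(t^2-1)\phi(t)/6$. This proves (3.1) in the polynomial case. Note that $f$ does not appear in the result.

In general, put $T_0=X_1+\varepsilon q(X)$. Since (3.1) holds for $T_0$, it remains to show that

$$\Pr(|T_0-t|\le C\varepsilon^2S^3)=O(\varepsilon^2)\tag{3.2}$$

uniformly in $t$. Add independent standard normal vectors $\omega^{(i)}$ to the $\eta^{(i)}$, turning $H$ into $H'$. Given the original variables, $H'-H$ is symmetric, so $\|H'\|\ge\|H\|$ with probability at least $1/2$. Hence the probability in (3.2) is at most twice the same probability with $H'$ in place of $H$.

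A sum of $m$ copies of $\xi$ has a bounded density. Conditioning on the $(\xi^{(i)},\eta^{(i)})$ shows that a sum of $m$ copies of $(\xi,\eta+\omega)$ has one too. By Plancherel's theorem, the $2m$th power of the characteristic function of $(\xi,\eta+\omega)$ is integrable. Standardize this vector by the Gram–Schmidt process, which leaves $\xi$ unchanged, and let $X'$ be its normalized sum. The polynomial case now applies to $X'$.

For a large constant $C'$, the polynomial $f(X')=C'(1+\|X'\|^2)^2$ dominates $C(1+\|X\|+\|H'\|)^3$. Moreover,

$$\Pr\{|T_0-t|\le\varepsilon^2f(X')\}\le\Pr\{T_0-\varepsilon^2f(X')\le t\}-\Pr\{T_0+2\varepsilon^2f(X')\le t\}.$$

The last two probabilities have the same expansion (3.1), so their difference is $O(\varepsilon^2)$. $\square$

PROOF OF THEOREM 3.1. Define

$$q(X)=Z_{1r}Z_r+\tfrac12\nu_{1rs}Z_rZ_s-\tfrac12Z_1(Z_{11}+\nu_{11r}Z_r)+\tfrac16\nu_{111}Z_1^2,$$

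$$\beta=\sum_{a=2}^k\big(\nu_{1a,a}+\tfrac12\nu_{1aa}\big),\qquad c=\beta+\tfrac12\nu_{11,1}+\tfrac16\nu_{111}=\beta-\kappa/6.$$

The last equality follows from (2.1). Section 5 shows that, on an event of probability $1-O(\varepsilon^2)$ and for both choices of $\mu$,

$$R=X_1+\varepsilon q(X)+O(\varepsilon^2S^3),\tag{3.3}$$

$$R^*_\mu=R-\varepsilon c+O(\varepsilon^2S)\quad\text{if }R\ne0,\tag{3.4}$$

with nonrandom constants in the $O$ terms.

When $X$ is replaced by $G$, the $Z$'s become jointly normal. The variables $Z_1,\dots,Z_k$ are then independent with variance one, and $\operatorname{Cov}(Z_{rs},Z_v)=\nu_{rs,v}$. Averaging given $Z_1,\dots,Z_k$ replaces $Z_{rs}$ by $\nu_{rs,v}Z_v$. Averaging next given $Z_1=t$ replaces $Z_rZ_s$ by $t^2$ if $r=s=1$, by $1$ if $r=s>1$, and by $0$ otherwise. Therefore

$$E[q(G)\mid G_1=t]=\beta+\big(\tfrac12\nu_{11,1}+\tfrac16\nu_{111}\big)t^2=\beta-\kappa t^2/6,$$

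and the expression in braces in (3.1) is the constant $c$.

Lemma 3.2 and (3.3) now give $\Pr(R\le t)=\Phi(t)-\varepsilon c\,\phi(t)+O(\varepsilon^2)$. In particular, $\Pr(R=0)=O(\varepsilon^2)$. By (3.4), the lemma therefore applies to $R^*_\mu$ with $q-c$ in place of $q$, and the expression in braces vanishes. $\square$

## 4. Examples

The first example illustrates Assumption 2.3, and the other three justify the corrections to the statement in [9]. None is used in the proof.

EXAMPLE 4.1. In the linear-exponential model considered in [9], $g=\log(\psi+\lambda y)-\psi y-\lambda y^2/2$, with $y,\psi,\lambda>0$. Near $\theta_\circ$ the first derivatives are $O(1+y^2)$, those of orders two to four are bounded, and all moments of $y$ are bounded. The log-likelihood is concave. Thus Assumption 2.3 holds.

EXAMPLE 4.2 (The relative error is not uniform). Take a normal sample with mean $\psi=0$ and unknown variance. This model satisfies our assumptions and those of [9]. With $u=\bar Y/\hat\sigma$, direct calculation gives

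$$R=\operatorname{sgn}(u)\{n\log(1+u^2)\}^{1/2},\qquad \bar U=\hat U=\sqrt n\,u/(1+u^2).$$

Fix $n\ge3$. As $u\to-\infty$, both modified statistics are asymptotic to $-\{1-1/(2n)\}(2n\log|u|)^{1/2}$. Let $t(x)$ be their supremum over $u\le-x$. As $x\to\infty$,

$$\Phi(t(x))=x^{-(n-1)-1/(4n)+o(1)}.$$

However, $\Pr\{\bar R^*\le t(x)\}\ge\Pr(u\le-x)$, which is of exact order $x^{-(n-1)}$ by Student's distribution. So $\sup_t\Pr(\bar R^*\le t)/\Phi(t)=\infty$ for every $n\ge3$, and likewise for $\hat R^*$.

In the remaining examples $\theta=\psi$ is scalar; an independent normal mean could be appended as a nuisance parameter. An observation is an independent pair $(V,W)$. Here $V\sim N(m(\theta),1)$, with $m(\theta_\circ)=0$ and $m'>0$, and $W$ is an integer with probabilities $p_\theta(w)$. Put $\zeta=\sqrt n\,\bar V$. If $p_\theta$ is constant in $\theta$ near $\hat\theta$, then (1.1) gives

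$$\bar U=\zeta,\qquad R^2=\zeta^2+2\Lambda,\qquad\text{where }\Lambda=\sum_i\log\{p_{\hat\theta}(W_i)/p_{\theta_\circ}(W_i)\}.\tag{4.1}$$

In both examples, Assumption 2.1 of [9] holds throughout $\Theta$. Assumption 2.2 of [9] holds at $\theta_\circ$, where $\xi$ is a standard normal scalar. Only consistency needs an argument.

EXAMPLE 4.3 (Assumption 2.3(b) cannot be omitted). Let $\Theta=(0,\infty)\setminus\mathbb Z$, $m(\theta)=-\cot\pi\theta$ and $\theta_\circ=1/2$. Let $a_j$, $j\ge1$, be probabilities proportional to $j^{-1}\{\log(j+1)\}^{-5/2}$. For $0<\theta<1$, take $p_\theta=a$. For $j<\theta<j+1$, take $p_\theta$ to be the equal mixture of $a$ and the point mass at $j$. Assumption 2.3(a) holds.

The integer part of $\hat\theta$ maximizes $\Lambda_j$ over $j\ge0$, where

$$\Lambda_0=0,\qquad \Lambda_j/n=\hat a_j\log(1+1/a_j)-\log2\quad(j\ge1),$$

and $\hat a_j$ is the observed relative frequency of $j$. Since $\sum a_j\log(1+1/a_j)<\infty$, the strong law shows that $\Lambda_j/n$ converges uniformly in $j$, under any parameter value. The limits tend to $-\log2$ as $j\to\infty$, and by Jensen's inequality they have a unique maximum at the true $j$. Hence $\hat\theta$ is consistent.

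Under $\theta_\circ$, a single $W_i>2^n$ makes $\Lambda>0$, because $a_j\le1/j$. So $\Pr(\Lambda>0)$ is at least of order $n^{-1/2}$. If $\Lambda=0$, then $\bar R^*=\zeta$. If $\Lambda>0$, then $R>0$, and $\bar R^*\le0$ requires $|\zeta|\le Re^{-R^2}\le(2e)^{-1/2}$. This bound on $|\zeta|$ has probability less than $0.35$, and $\zeta$ is independent of $\Lambda$. Thus

$$\Pr(\bar R^*\le0)\le\tfrac12-0.15\Pr(\Lambda>0),$$

and the error is not $O(n^{-1})$.

EXAMPLE 4.4 (Assumption 2.3(a) cannot be omitted). Let $\Theta=\mathbb R$, $m(\theta)=\theta$, $\theta_\circ=0$ and $a_j=2^{-5^j}$. Let $b$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1/2$ on $[2,\infty)$. Put

$$p_\theta(\pm j)=a_j\{1\pm b(\theta/a_j)\},\qquad j\ge1,$$

with the remaining mass at $0$. The functions $\log(p_\theta/p_0)$ are bounded by $1$. So, uniformly in $\theta$, their sample means differ from their expectations by at most the $L^1$ distance between the empirical and true laws of $W$. This distance has mean square $O(n^{-1})$, since $\sum a_j^{1/2}<\infty$. Consequently, under any parameter value, Assumption 2.3(b) holds and $\hat\theta$ has error $O_p(n^{-1/4})$.

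Take $n=1/a_j$, so that $a_{j-1}=n^{-1/5}$, and let $j\to\infty$. With probability tending to $e^{-2}$, one $W_i$ equals $j$ and all the others have modulus less than $j$. On this event the $W$'s contribute $\log\{1+b(n\theta)\}$ to $\ell(\theta)-\ell(0)$ for $\theta<n^{-1/5}$.

Suppose also that $0<\zeta<z$, for a fixed $z\le0.4$. Apart from an event of probability $o(1)$, we then have $\hat\theta=\bar V\in(2/n,n^{-1/5})$, an interval on which $p_\theta$ is constant. So (4.1) holds with $\Lambda=\log(3/2)$, which gives $0.9<R<1$ and $\bar R^*\le2+\log z$. Along this sequence,

$$\liminf\Pr(\bar R^*\le2+\log z)\ge e^{-2}\{\Phi(z)-\tfrac12\}.$$

For small $z$ this exceeds $\Phi(2+\log z)$. Thus $\bar R^*$ is not even asymptotically standard normal.

## 5. Asymptotic expansion of $\bar R^*$ and $\hat R^*$

It remains to prove (3.3) and (3.4). Put $\rho=\varepsilon S$. For small constants $\delta$ and $\rho_0$, chosen in that order, let $B\subset N$ be the closed ball of radius $\delta$ about $0$. Consider the event

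$$\rho\le\rho_0,\qquad n^{-1}\sum_iM(Y_i)\le E[M]+1,\qquad \hat\theta,\hat\theta_\psi\in B.\tag{5.1}$$

By Chebyshev's inequality and Assumption 2.3, it has probability $1-O(\varepsilon^2)$. We work on this event, and all $O$ terms have nonrandom constants.

We first construct the curve of constrained estimates. By Assumption 2.3(a), on $B$,

$$l_\theta=O(\rho+\|\theta\|),\qquad l_{\theta\theta}=-\mathrm{Id}+O(\rho+\|\theta\|),\qquad l_{rsv}=\nu_{rsv}+O(\rho+\|\theta\|).\tag{5.2}$$

So we may assume that $-l_{\theta\theta}\ge\frac12\mathrm{Id}$ on $B$. For two points of $B$, the inequality $l(\theta)\ge l(\theta')$ then implies $\|\theta-\theta'\|\le4\|l_\theta(\theta')\|$.

Taking $\theta'=0$ shows that the unconstrained and constrained maximizers over $B$ are $O(\rho)$, and hence interior. This uses only the first two conditions in (5.1), which justifies the remark after Assumption 2.3. By the third condition, these maximizers are $\hat\theta$ and $\hat\theta_\psi$.

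For $\tau$ between $0$ and $\hat\psi$, let $\gamma(\tau)$ maximize $l$ over the points of $B$ with first coordinate $\tau$. Taking $\theta'=(\tau,0)$ shows that $\gamma(\tau)=O(\rho)$, so $\gamma(\tau)$ is interior and $l_\lambda(\gamma(\tau))=0$. By the implicit function theorem and (5.2),

$$\gamma(0)=\hat\theta_\psi,\qquad\gamma(\hat\psi)=\hat\theta,\qquad\gamma'=(1,-l_{\psi\lambda}l_{\lambda\lambda}^{-1})^T=(1,0,\dots,0)^T+O(\rho).\tag{5.3}$$

Now consider $R$. The profile $l_p(\tau)=l(\gamma(\tau))$ satisfies $l_p'(\hat\psi)=0$ and $l_p''=l_{11}-l_{\psi\lambda}l_{\lambda\lambda}^{-1}l_{\lambda\psi}$. Since $l_{\psi\lambda}=O(\rho)$ along the curve, one more differentiation gives $l_p'''=\nu_{111}+O(\rho)$. Put

$$J=-l_p''(\hat\psi)=\frac{\det j(\hat\theta)}{n\det j_{\lambda\lambda}(\hat\theta)}=1+O(\rho).$$

Taylor's formula at $\hat\psi$ gives $R^2/n=J\hat\psi^2+\frac13\{\nu_{111}+O(\rho)\}\hat\psi^3$. Therefore

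$$R=\hat\psi\sqrt{nJ}\,\{1+\tfrac16\nu_{111}\hat\psi+O(\rho|\hat\psi|)\}.\tag{5.4}$$

The likelihood equation, expanded at $0$, reads

$$\hat\theta_r=\varepsilon Z_r+\varepsilon Z_{rs}\hat\theta_s+\tfrac12\nu_{rsv}\hat\theta_s\hat\theta_v+O(\rho^3).$$

Hence $\hat\theta_r=\varepsilon Z_r+O(\rho^2)$, and

$$\hat\psi=\varepsilon Z_1+\varepsilon^2\big(Z_{1r}Z_r+\tfrac12\nu_{1rs}Z_rZ_s\big)+O(\rho^3),$$

$$J=-l_{11}(\hat\theta)+O(\rho^2)=1-\varepsilon(Z_{11}+\nu_{11r}Z_r)+O(\rho^2).$$

Substitution in (5.4) proves (3.3), because $\sqrt n\,\rho^3=\varepsilon^2S^3$.

Next consider $U_\mu$, assuming $R\ne0$, or equivalently $\hat\psi\ne0$. The only property of $\mu$ that we need is that, for $\theta=O(\rho)$,

$$I(\theta)=\mathrm{Id}+O(\rho),\qquad \partial I_{rv}(\theta)/\partial\theta_s=\nu_{rs,v}+O(\rho).\tag{5.5}$$

To verify this, replace $\theta$ and $\hat\theta$ by $0$ in the integrands. This changes them by $O(\rho M)$, and $\int M\,d\mu=O(1)$ for both choices of $\mu$. The new integrands are $f=g_rg_v$ and $f=g_{rs}g_v$, and it remains to see that $\int f\,d\mu=E[f]+O(\rho)$. For the empirical distribution this follows from the definition of $H$. For the fitted distribution, Assumption 2.3(a) gives

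$$\Big|\int f\,d\mu-E[f]\Big|\le\|\hat\theta\|\sup_{\theta\in N}\int|f(y)|\,\|g_\theta(y;\theta)\|\,p(y;\theta)\,dy=O(\rho).$$

Let $K(\tau)=I(\gamma(\tau))I(\hat\theta)^{-1}$, and let $\Gamma$ be the matrix with entries $\Gamma_{rv}=\nu_{1r,v}$. Then $K(\hat\psi)=\mathrm{Id}$, and $K'=\Gamma+O(\rho)$ by (5.3) and (5.5). Thus

$$K(\tau)=\mathrm{Id}+(\tau-\hat\psi)\Gamma+O(\rho|\hat\psi|).$$

By the fundamental theorem of calculus, $DI(\hat\theta)^{-1}=\int_0^{\hat\psi}\gamma'(\tau)^TK(\tau)\,d\tau$. So (1.1) becomes

$$U_\mu=\hat\psi\sqrt{nJ}\,\det(A)\left\{\frac{\det j_{\lambda\lambda}(\hat\theta)}{\det j_{\lambda\lambda}(\hat\theta_\psi)}\right\}^{1/2},\tag{5.6}$$

where the first row of $A$ is the average of $\gamma'(\tau)^TK(\tau)$ between $0$ and $\hat\psi$, and the other rows are those of $K(0)$.

Up to $O(\rho|\hat\psi|)$, the diagonal entries of $A$ are $1-\frac12\nu_{11,1}\hat\psi$ and $1-\nu_{1a,a}\hat\psi$, for $a=2,\dots,k$. The off-diagonal entries are $O(\rho)$ in the first row and $O(|\hat\psi|)$ elsewhere. Every term of $\det A$ other than the diagonal product contains off-diagonal entries from two different rows, and so is $O(\rho|\hat\psi|)$. Therefore

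$$\log\det A=-\hat\psi\Big(\tfrac12\nu_{11,1}+\sum_{a=2}^k\nu_{1a,a}\Big)+O(\rho|\hat\psi|).$$

For the last factor in (5.6), we integrate

$$\frac{d}{d\tau}\log\det j_{\lambda\lambda}(\gamma(\tau))=\operatorname{tr}(l_{\lambda\lambda}^{-1}l_{\lambda\lambda r})\,\gamma_r'=-\sum_{a=2}^k\nu_{1aa}+O(\rho)$$

from $0$ to $\hat\psi$. On dividing (5.6) by (5.4), the factor $\hat\psi\sqrt{nJ}$ cancels, leaving

$$\log(U_\mu/R)=-\hat\psi\big(\beta+\tfrac12\nu_{11,1}+\tfrac16\nu_{111}\big)+O(\rho|\hat\psi|)=-\hat\psi\{c+O(\rho)\}.$$

Finally, $R=\sqrt n\,\hat\psi\{1+O(\rho)\}$ by (5.4). Hence $R^{-1}\log(U_\mu/R)=-\varepsilon c+O(\varepsilon\rho)$, which is (3.4). $\square$
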